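\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{nul}{}[section]
\theoremstyle{definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{rec}[nul]{Recollection}
\newtheorem{defn}[nul]{Definition}
\theoremstyle{plain}
\newtheorem{ques}[nul]{Question}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\A}{\mathcal A}
\newcommand{\wE}{\widetilde E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

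\title{The Segal conjecture for large objects via a connectivity estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite $p$-group and $X$ a bounded-below $p$-complete spectrum whose homology is
complete at the augmentation ideal of the Steenrod algebra. Subramanian has shown that the
projection map
\[
(\bb S_p)^{BG}\mathbin{\widehat\otimes}X\longrightarrow X^{BG}
\]
is an equivalence. We give a short proof that treats all $p$-groups at once. The obstruction
vanishes on the skeleta of $X$ by the classical Segal conjecture, and a connectivity estimate shows
that it vanishes on $X$ itself. The proof uses no synthetic spectra, no comparison of transfers with
Ext classes, and no reconstruction theorem for $G$-spectra.
\end{abstract}

\tableofcontents

\section{Introduction}

For a finite group $G$, the $K$-theory of $BG$ is a completion of the representation ring. Segal
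predicted that the Burnside ring $A(G)$ plays the same role for stable cohomotopy, so that
$\pi_0(\bb S^{BG})$ is the completion of $A(G)$ at its augmentation ideal. This was confirmed in
three stages:
\begin{enumerate}
\item groups of prime order, by Lin \cite{Lin80} and Gunawardena \cite{Gun80};
\item elementary abelian $p$-groups, by Adams, Gunawardena and Miller \cite{AGM85};
\item all finite groups, by Carlsson \cite{Car84}, using the reduction to $p$-groups of May and
McClure \cite{MM82}.
\end{enumerate}
One would like to replace the sphere by other coefficients. Write $\widehat\otimes$ for the
$p$-completed tensor product.

\begin{ques}
Given a finite $p$-group $G$, when is a $p$-complete spectrum $X$ such that the projection map
$(\bb S_p)^{BG}\mathbin{\widehat\otimes}X\to X^{BG}$ is an equivalence?
\end{ques}

The completion of a finite spectrum has this property. The spectrum $H\Fp$ does not when $G=C_p$,
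since the source is then bounded below and the target is not. Burklund and Subramanian found a
sufficient condition in terms of the mod $p$ Steenrod algebra $\A$ and its augmentation ideal $I$.

\begin{defn}[{\cite[Definition~1.3]{BS24}}]
A graded $\A$-module $N$ is \emph{$I$-complete} if $N\to\lim_m N/I^mN$ is an isomorphism in each
degree. A spectrum $X$ is \emph{$I$-complete} if $H_*(X;\Fp)$ is.
\end{defn}

They settled the case $G=C_p$ under this condition \cite[Theorem~3.3]{BS24}, and Subramanian then
obtained the general result.

\begin{thm}[{\cite[Theorems~1.5 and~3.14]{Sub26}}]\label{thm:main}
Let $G$ be a finite $p$-group, and let $X$ be bounded below, $p$-complete and $I$-complete. Then the
$p$-completed inflation of $X$ is a Borel complete $G$-spectrum, and the projection map
\[
(\bb S_p)^{BG}\mathbin{\widehat\otimes}X\longrightarrow X^{BG}
\]
is an equivalence.
\end{thm}

The purpose of this note is to give a simpler proof. Let $\rho$ be the reduced complex regular
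representation. As in Carlsson's work, it is enough to show that
\[
L(X)=\lim_k\,(S^{-k\rho})^G\otimes X/p
\]
vanishes. The case $X=\bb S$ implies that $L$ kills every skeleton $X^{(n)}$, so
$L(X)\simeq L(X/X^{(n)})$. We show that on $I$-complete spectra $L$ lowers connectivity by at most a
constant depending on $G$. Letting $n$ grow gives $L(X)\simeq0$.

The advantage of a connectivity estimate is that it can be checked on the layers of a finite
filtration, with no knowledge of how the layers are attached. We filter $(S^{-k\rho})^G$ by orbit
type. Each layer is then a tower of Thom spectra, for which the estimate can be read off from the
$E_2$-page of an Adams spectral sequence.

\begin{rmk}
The proof in \cite{Sub26} has two parts. For elementary abelian groups it lifts the evaluation maps
of \cite[Theorem~1.6 and \S\S9--10]{AGM85} to synthetic spectra and identifies them with transfers.
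For the other groups it computes generalized Tate constructions and assembles them by the
Quigley--Shah reconstruction theorem. Neither part is needed here, and we use no result of
\cite{Sub26} or \cite{BS24}. Apart from standard foundations we quote three classical theorems, none
of which involves $X$: the Segal conjecture for the sphere, the nilpotence of an Euler class, and
\cite[Theorem~1.1]{AGM85}. The first two are also used in \cite{Sub26}, and the third replaces the
finer calculation just mentioned.
\end{rmk}

\begin{rmk}
Several ingredients are borrowed. The reduction to $L(X)$ is due to Carlsson
\cite[Theorem~A(b)]{Car84}; see also \cite[Lemma~1.9]{CMP87} and \cite[Proposition~2.2]{BR23}. Limits
of Adams spectral sequences go back to \cite{Lin80} and \cite[\S7]{CMP87}. The passage from $\Tor$ to
$\Ext$ with general coefficients is modelled on \cite[Proposition~1.2]{AGM85}, and the use of the
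$I$-adic filtration on \cite{BS24}. Filtering by families of subgroups is a standard technique
\cite[Chapter~V]{LMS86}, applied to the Segal conjecture for instance in \cite{AHJM88}. Sums of
spheres were treated for $G=C_p$ by Yuan \cite{Yua23}.

The closest argument in spirit is that of Nikolaus and Scholze \cite[Theorem~III.1.7]{NS18}, recently
extended to all $p$-groups by Nikolaus \cite{Nik26}. It concerns norms in place of trivial actions,
and reduces to $H\Fp$ along the Postnikov tower. That route is closed here, because
Theorem~\ref{thm:main} fails for $H\Fp$. What we add is the uniform connectivity estimate, which allows
a reduction to the sphere along the skeleta.
\end{rmk}

\subsection*{Organisation of the paper}

Section~\ref{sec:prelim} states the classical inputs and proves a vanishing lemma for $\Ext$.
Section~\ref{sec:segal} proves the connectivity estimate for a class of towers of ordinary spectra,
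and then deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The symbol $\otimes$ denotes the uncompleted tensor product, and $Z/p$ is the cofiber of
$p\colon Z\to Z$. A spectrum is \emph{$n$-connective} if its homotopy groups vanish in degrees $<n$.
It has \emph{finite type} if it is bounded below with finitely generated homotopy groups. We put
$H=H\Fp$, and all homology and cohomology has coefficients in $\Fp$.

\subsection{Genuine equivariant spectra}

Let $G$ be a finite group and $\Sp^G$ the category of genuine $G$-spectra, with internal mapping
object $F(-,-)$. We use the following standard facts; see \cite{LMS86}.

\begin{enumerate}
\item The fixed-point functors $(-)^K\colon\Sp^G\to\Sp$, for $K\le G$, preserve limits and colimits
and are jointly conservative. If $i\colon\Sp\to\Sp^G$ denotes inflation, the assembly map
$Y^G\otimes X\to(Y\otimes iX)^G$ is therefore an equivalence.

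\item A $G$-spectrum $Y$ is \emph{Borel complete} if the map $Y\to F(EG_+,Y)$ is an equivalence. The
fiber of this map is $F(\wE G,Y)$. For $Y=iX$, its effect on $K$-fixed points is a map
\[
\gamma_{K,X}\colon(iX)^K\longrightarrow X^{BK}
\]
that depends only on $K$ and $X$. Since $\gamma$ is natural in $X$, it commutes with assembly. Thus
$\gamma_{G,X}$ is the composite
\begin{equation}\label{eq:assembly}
(i\bb S)^G\otimes X\xrightarrow{\ \gamma_{G,\bb S}\otimes X\ }\bb S^{BG}\otimes X
\longrightarrow X^{BG}.
\end{equation}

\item Let $\rho=\bb C[G]-\bb C$, and let $\mc P$ be the family of proper subgroups. In the cofiber
sequence $E\mc P_+\to S^0\to\wE\mc P$, the space $E\mc P$ has only cells of type $G/K$ with $K\ne G$,
and $\wE\mc P\simeq\colim_kS^{k\rho}$.

\item For $K\le G$ put $W_K=N_G(K)/K$. The geometric fixed-point functor $\Phi^K$, with values in
spectra with $W_K$-action, is symmetric monoidal and extends the functor of $K$-fixed points on
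pointed $G$-spaces.
\end{enumerate}

\begin{rec}[The orbit-type filtration]\label{rec:orbit}
The spectrum $Y^G$ has a finite filtration, natural in $Y\in\Sp^G$, with one layer
\[
(\Phi^KY)_{hW_K}
\]
for each conjugacy class of subgroups $K\le G$.

To construct it, list the conjugacy classes in nondecreasing order of cardinality of the subgroups,
let $\mc F_j$ be the union of the first $j$ classes, and take the spectra
$((E\mc F_j)_+\otimes Y)^G$. Let $K$ lie in the $j$-th class, put $N=N_G(K)$, and let $\mc F[K]$ be
the family of subgroups of $N$ not containing $K$. The cofiber of
$(E\mc F_{j-1})_+\to(E\mc F_j)_+$ is $G_+\wedge_N((EW_K)_+\wedge\wE\mc F[K])$, as one checks on fixed
points. The Wirthm\"uller and Adams isomorphisms \cite[\S\S II.6--7]{LMS86} then identify the $j$-th
layer with $(\Phi^KY)_{hW_K}$.
\end{rec}

\begin{thm}[Carlsson \cite{Car84}]\label{thm:carlsson}
For every finite $p$-group $G$, the map $\gamma_{G,\bb S}$ is an equivalence mod $p$.
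\end{thm}

\subsection{Modules over the Steenrod algebra}

Modules are graded left $\A$-modules, with the convention $M^d=M_{-d}$. Thus $I$ raises upper degrees
and lowers lower degrees. Both $H^*X$ and $H_*X=\pi_*(H\otimes X)$ are modules, through the action of
$\A$ on $H$. We write $\Ext^{s,t}_\A(M,N)$ for the derived functors of the group of module maps that
send each $M^d$ to $N_{t-d}$.

\begin{rec}\label{rec:slant}
For spectra $T$ and $Y$, the slant product is the natural map
\[
\pi_*(T\otimes Y)\longrightarrow\Hom_\A(H^*T,H_*Y),\qquad
x\longmapsto\bigl(\phi\mapsto(\phi\otimes Y)\circ x\bigr).
\]
If $T$ has finite type and $Y$ admits the structure of a bounded-below $H$-module, then this map is an
isomorphism and $H_*Y$ is an injective $\A$-module.

Indeed, composing with the action map $H_*Y\to\pi_*Y$ gives the K\"unneth isomorphism
$\pi_*(T\otimes Y)\cong\Hom_{\Fp}(H^*T,\pi_*Y)$. The case $T=H$ says that $H_*Y$ is the coinduced
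module $\Hom_{\Fp}(\A,\pi_*Y)$, and both claims follow.
\end{rec}

For a finite $p$-group $Q$, let $e_Q\in H^*(BQ)$ be the Euler class of its reduced complex regular
representation. The localization $H^*(BQ)[e_Q^{-1}]$ carries the unique $\A$-action that extends the
action on $H^*(BQ)$ and obeys the Cartan formula. If $Q$ is elementary abelian, then $e_Q$ is the
product of the Bocksteins of the nonzero classes in $H^1(BQ)$.

\begin{thm}\label{thm:algebra}
Let $Q$ be a finite $p$-group and $M=H^*(BQ)[e_Q^{-1}]$.
\begin{enumerate}
\item \textup{(Serre \cite{Ser65}; see \cite[Lemma~III.1]{Car84}.)} If $Q$ is not elementary abelian,
then $e_Q$ is nilpotent, so $M=0$.
\item \textup{(Adams--Gunawardena--Miller \cite[Theorem~1.1(a,b)]{AGM85}.)} If $Q$ is elementary
abelian of rank $r$, then $M/IM$ is concentrated in upper degree $-r$, and the map $M\to M/IM$ induces
an isomorphism on $\Tor^\A_*(\Fp,-)$.
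\end{enumerate}
\end{thm}

For the trivial group we have $e_Q=1$ and $M=\Fp$, so the second statement also holds for $r=0$. We
need only the following property of these modules.

\begin{defn}
A module $M$ is \emph{$c$-tame} if, for every $s$, the graded vector space $\Tor^\A_s(\Fp,M)$ is
concentrated in upper degrees $\ge s-c$.
\end{defn}

A module $M$ concentrated in upper degree $-r$ is $r$-tame, because $\Tor_s^\A(\Fp,M)$ is a
subquotient of $I^{\otimes s}\otimes M$. Hence every module in Theorem~\ref{thm:algebra} is $c$-tame
for some $c$.

\begin{lem}\label{lem:ext}
Let $M$ be $c$-tame, and let $N$ be an $I$-complete module with $N_j=0$ for $j<n$. Then
$\Ext_\A^{s,t}(M,N)=0$ whenever $t-s<n-c-1$.
\end{lem}

\begin{proof}
Suppose first that $IN=0$. If $P_\bullet\to M$ is a free resolution, then
$\Hom_\A(P_\bullet,N)=\Hom_{\Fp}(\Fp\otimes_\A P_\bullet,N)$, so
\[
\Ext_\A^{s,t}(M,N)\cong\prod_d\Hom_{\Fp}\bigl(\Tor_s^\A(\Fp,M)^d,\,N_{t-d}\bigr).
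\]
A nonzero factor requires $d\ge s-c$ and $t-d\ge n$. The group therefore vanishes for $t-s<n-c$.

For general $N$, the long exact sequence and induction on $m$ give the same vanishing range for each
$N/I^mN$. By completeness there is a short exact sequence
\[
0\longrightarrow N\longrightarrow\prod_mN/I^mN\xrightarrow{\ 1-\mathrm{shift}\ }\prod_mN/I^mN
\longrightarrow0.
\]
Thus $\Ext^{s,t}_\A(M,N)$ lies in an exact sequence between $\prod_m\Ext_\A^{s-1,t}(M,N/I^mN)$ and
$\prod_m\Ext_\A^{s,t}(M,N/I^mN)$. Both vanish when $t-s+1<n-c$.
\end{proof}

\section{Segal conjecture for large objects}\label{sec:segal}

\subsection{Tame towers}

For a tower of spectra $T=(\cdots\to T_1\to T_0)$ and a spectrum $X$, put
\[
L_T(X)=\lim_k\,(T_k\otimes X/p).
\]
This is exact in $T$ and in $X$. We call $T$ \emph{$c$-tame} if each $T_k$ has finite type and the
module $\colim_kH^*T_k$ is $c$-tame. We call it \emph{tame} if it is $c$-tame for some $c$. The
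spectra $T_k$ need not have a common lower bound.

\begin{prop}[Connectivity estimate]\label{prop:conn}
If $T$ is $c$-tame and $X$ is $n$-connective and $I$-complete, then $L_T(X)$ is
$(n-c-2)$-connective.
\end{prop}

\begin{proof}
Put $M=\colim_kH^*T_k$ and $Z=\lim_k(T_k\otimes X)^\wedge_p$. Since $L_T(X)\simeq Z/p$, it is enough
to prove the estimate for $Z$. Let $X^\bullet=H^{\otimes(\bullet+1)}\otimes X$ be the cosimplicial
Adams resolution. Each $T_k\otimes X$ is bounded below, so its $p$-completion is
$\Tot(T_k\otimes X^\bullet)$ by \cite[Theorem~6.6]{Bou79}. Exchanging limits gives
\[
Z\simeq\Tot Z^\bullet,\qquad Z^s=\lim_k\,(T_k\otimes X^s).
\]

By Recollection~\ref{rec:slant}, $\pi_*(T_k\otimes X^s)\cong\Hom_\A(H^*T_k,H_*X^s)$ and $H_*X^s$ is
injective. Apply the exact functor $\Hom_\A(-,H_*X^s)$ to the presentation
\[
0\longrightarrow\bigoplus_kH^*T_k\xrightarrow{\ 1-\mathrm{shift}\ }\bigoplus_kH^*T_k
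\longrightarrow M\longrightarrow0.
\]
We find that the tower $\pi_*(T_k\otimes X^s)$ has no $\lim^1$, and that
$\pi_*Z^\bullet\cong\Hom_\A(M,H_*X^\bullet)$. The complex $H_*X^\bullet$ is an injective resolution of
$H_*X$, because $H\otimes X\to H\otimes X^\bullet$ has an extra degeneracy. The spectral sequence of
the $\Tot$ tower of $Z^\bullet$ therefore has
\[
E_2^{s,t}\cong\Ext_\A^{s,t}(M,H_*X).
\]
By Lemma~\ref{lem:ext}, this vanishes for $t-s<n-c-1$.

Fix $j<n-c-1$, and let $D^s$ be the image of $\pi_j\Tot_{s+1}Z^\bullet\to\pi_j\Tot_sZ^\bullet$. The
derived exact couple contains exact sequences $E_2^{s,s+j}\to D^s\to D^{s-1}$, with $D^{-1}=0$. Hence
every $D^s$ is zero, that is, all maps in the $\Tot$ tower vanish on $\pi_j$. The Milnor sequence now
gives $\pi_jZ=0$ for $j<n-c-2$.
\end{proof}

\begin{prop}[From the sphere to $I$-complete spectra]\label{prop:sphere}
Let $U$ be a tower that has a finite filtration whose layers are tame towers. If $L_U(\bb S)\simeq0$,
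then $L_U(X)\simeq0$ for every bounded-below $I$-complete spectrum $X$.
\end{prop}

\begin{proof}
Choose a CW structure on $X$ with no cells below some dimension, and let $X^{(n)}$ be the
$n$-skeleton.

\medskip\noindent\textbf{Step 1: $L_U(X^{(n)})\simeq0$.}
Each $U_k$ has finite type, so $\{\pi_j(U_k/p)\}_k$ is a tower of finite groups for every $j$. Its
limit is zero by hypothesis and the Milnor sequence. By finiteness the tower is pro-zero: each term
receives the zero map from some later term. Any direct sum of copies of this tower is again pro-zero.
Hence $L_U$ kills every sum of spheres of a single dimension, and $X^{(n)}$ is a finite extension of
such sums.

\medskip\noindent\textbf{Step 2: $Y=X/X^{(n)}$ is $I$-complete.}
The homology of $Y$ vanishes in degrees $\le n$. The map $H_dX\to H_dY$ is injective for $d=n+1$ and
bijective for $d>n+1$. Since $I$ lowers degrees, this map identifies $(I^mH_*X)_d$ with
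$(I^mH_*Y)_d$ for all $d>n$ and $m\ge1$. A vector space with a filtration $V\supseteq V^1\supseteq
V^2\supseteq\cdots$ is complete exactly when $V^1$ is. So the completeness of $H_dX$ implies that of
$H_dY$.

\medskip\noindent\textbf{Step 3: conclusion.}
Choose $c$ such that every layer of $U$ is $c$-tame. The spectrum $Y$ is $(n+1)$-connective, so
Proposition~\ref{prop:conn}, applied to each layer, shows that $L_U(Y)$ is $(n-c-1)$-connective. By
Step~1 we have $L_U(X)\simeq L_U(Y)$. Since $n$ is arbitrary and $c$ does not depend on it,
$L_U(X)\simeq0$.
\end{proof}

\subsection{Finite \texorpdfstring{$p$}{p}-groups}

Let $G$ be a finite $p$-group. Dualizing the inclusions $S^{k\rho}\to S^{(k+1)\rho}$ and taking fixed
points gives a tower $U$ with
\[
U_k=(S^{-k\rho})^G.
\]

\begin{lem}\label{lem:layers}
The tower $U$ has a finite filtration whose layers are tame.
\end{lem}

\begin{proof}
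Apply Recollection~\ref{rec:orbit} to the tower $\{S^{-k\rho}\}_k$. The layer belonging to $K\le G$ is
the tower of Thom spectra
\[
T_k=(S^{-kV})_{hW}=BW^{-kV},\qquad W=W_K,\quad V=\rho^K,
\]
and these have finite type. Under the Thom isomorphisms, $H^*T_k\to H^*T_{k+1}$ is multiplication by
the Euler class $e(V)$. Since $T_0=\Sigma^\infty_+BW$ and the Cartan formula holds for each
$H^*(BW)$-module $H^*T_k$, we get an isomorphism of $\A$-modules
\[
\colim_kH^*T_k\cong H^*(BW)[e(V)^{-1}].
\]

If $K$ is not normal, then $V^W=\rho^{N_G(K)}$ has dimension $[G:N_G(K)]-1>0$. So $e(V)=0$ and the
colimit is zero. If $K$ is normal, then $V$ is the reduced regular representation of $W=G/K$, and the
colimit is tame by Theorem~\ref{thm:algebra}.
\end{proof}

The next lemma is Carlsson's reduction, in the form we need.

\begin{lem}\label{lem:defect}
Suppose that $G\ne1$, and let $X$ be a spectrum such that $\gamma_{K,X}$ is an equivalence mod $p$ for
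every proper subgroup $K<G$. Then $\fib(\gamma_{G,X})/p\simeq L_U(X)$.
\end{lem}

\begin{proof}
Put $C=F(\wE G,iX/p)$, so that $C^K\simeq\fib(\gamma_{K,X})/p$ for all $K\le G$. By hypothesis
$C^K\simeq0$ for $K\ne G$, whence $F(E\mc P_+,C)^G\simeq0$. As $G\neq1$, the underlying space of
$\wE\mc P$ is contractible, so $\wE\mc P\wedge\wE G\simeq\wE\mc P$. Therefore
\[
C^G\simeq F(\wE\mc P,C)^G\simeq F(\wE\mc P,iX/p)^G
\simeq\lim_k\,(S^{-k\rho}\otimes iX/p)^G\simeq L_U(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $|G|$ that $\gamma_{G,X}$ is an equivalence mod $p$. This is clear for $G=1$,
so let $G\ne1$. Theorem~\ref{thm:carlsson} and Lemma~\ref{lem:defect}, applied to the sphere, give
$L_U(\bb S)\simeq0$. Lemma~\ref{lem:layers} and Proposition~\ref{prop:sphere} then give
$L_U(X)\simeq0$. By the inductive hypothesis, Lemma~\ref{lem:defect} also applies to $X$, and it shows
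that $\gamma_{G,X}$ is an equivalence mod $p$.

Applying this to all subgroups of $G$, we see that $(iX)^\wedge_p$ is Borel complete. Finally, by
\eqref{eq:assembly}, the map $\gamma_{G,X}$ factors as
\[
(i\bb S)^G\otimes X\longrightarrow(\bb S_p)^{BG}\mathbin{\widehat\otimes}X\longrightarrow X^{BG},
\]
where the second map is the projection map. The first map is an equivalence mod $p$ by
Theorem~\ref{thm:carlsson}. Hence the projection map is an equivalence mod $p$. Its source and target
are $p$-complete, so it is an equivalence.
\end{proof}

\begin{thebibliography}{AHJM88}

\bibitem[AGM85]{AGM85}
J.~F. Adams, J.~H. Gunawardena and H.~Miller,
\emph{The Segal conjecture for elementary abelian $p$-groups},
Topology \textbf{24} (1985), 435--460.

\bibitem[AHJM88]{AHJM88}
J.~F. Adams, J.-P. Haeberly, S.~Jackowski and J.~P. May,
\emph{A generalization of the Segal conjecture},
Topology \textbf{27} (1988), 7--21.

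\bibitem[Bou79]{Bou79}
A.~K. Bousfield,
\emph{The localization of spectra with respect to homology},
Topology \textbf{18} (1979), 257--281.

\bibitem[BR23]{BR23}
H.~S. Bergsaker and J.~Rognes,
\emph{The Segal conjecture for smash powers},
J. Topol. \textbf{16} (2023); arXiv:2207.13408.

\bibitem[BS24]{BS24}
R.~Burklund and V.~Subramanian,
\emph{A note on the Segal conjecture for large objects},
arXiv:2403.06724.

\bibitem[Car84]{Car84}
G.~Carlsson,
\emph{Equivariant stable homotopy and Segal's Burnside ring conjecture},
Ann. of Math. \textbf{120} (1984), 189--224.

\bibitem[CMP87]{CMP87}
J.~Caruso, J.~P. May and S.~B. Priddy,
\emph{The Segal conjecture for elementary abelian $p$-groups. II. $p$-adic completion in equivariant
cohomology},
Topology \textbf{26} (1987), 413--433.

\bibitem[Gun80]{Gun80}
J.~H. Gunawardena,
\emph{Segal's conjecture for cyclic groups of (odd) prime order},
J.~T. Knight Prize Essay, Cambridge, 1980.

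\bibitem[Lin80]{Lin80}
W.-H. Lin,
\emph{On conjectures of Mahowald, Segal and Sullivan},
Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 449--458.

\bibitem[LMS86]{LMS86}
L.~G. Lewis, J.~P. May and M.~Steinberger,
\emph{Equivariant stable homotopy theory},
Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[MM82]{MM82}
J.~P. May and J.~E. McClure,
\emph{A reduction of the Segal conjecture},
in Current trends in algebraic topology, Part 2, CMS Conf. Proc. 2, 1982, 209--222.

\bibitem[Nik26]{Nik26}
T.~Nikolaus,
\emph{The generalized Segal conjecture and the coalgebraic Frobenius},
arXiv:2611.33372.

\bibitem[NS18]{NS18}
T.~Nikolaus and P.~Scholze,
\emph{On topological cyclic homology},
Acta Math. \textbf{221} (2018), 203--409.

\bibitem[Ser65]{Ser65}
J.-P. Serre,
\emph{Sur la dimension cohomologique des groupes profinis},
Topology \textbf{3} (1965), 413--420.

\bibitem[Sub26]{Sub26}
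V.~Subramanian,
\emph{The Segal conjecture for large objects and semiadditive lifts},
arXiv:2610.40209.

\bibitem[Yua23]{Yua23}
A.~Yuan,
\emph{Integral models for spaces via the higher Frobenius},
J. Amer. Math. Soc. \textbf{36} (2023), 107--175.

\end{thebibliography}
\end{document}
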